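\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{Energy and causality of inhomogeneous G\"odel universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of G\"odel-type universes with no spatial symmetry. These
are complete spacetimes with a unit timelike Killing field, non-vanishing
vorticity and no comoving energy flux. The Einstein complex yields one and the
same energy density in all frames aligned with the velocity and the vorticity.
If the vorticity has constant magnitude $\Omega$ and there are no closed
timelike curves, the infimum of the total (gravitational and matter) energy
density is at most $-\Omega^2/4\pi$, and this bound is sharp. If the magnitude
$w$ varies between positive constants $w_-$ and $w_+$, the total energy density
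of a causal universe can be positive everywhere, but the matter energy density
always obeys $\inf\,(8\pi T_{00}/w^2)\le-2w_-^2/(w_-^2+w_+^2)$. Thus every such
universe which satisfies the weak energy condition contains closed timelike
curves. For spatially periodic universes we prove a sharp integral inequality,
saturated only by the causal model of Rebou\c cas and Tiomno.
\end{abstract}

\maketitle

\noindent PACS numbers: 04.20.Cv, 04.20.Gz, 98.80.Jk

\section{Introduction}

General relativity describes the energy of the gravitational field by
pseudotensors, and the combined energy of gravitation and matter by complexes.
Their values change with the frame. It is therefore hard to tell whether the
sign of such an energy, computed for one metric in one frame, reflects a
property of the spacetime.

D\c abrowski and Garecki \cite{DG} evaluated the Einstein complex in a comoving
orthonormal frame for two homogeneous rotating universes. The total energy
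density came out zero for G\"odel's universe \cite{godel}, which contains closed
timelike curves (CTCs), and negative for the causal model of Rebou\c cas and
Tiomno \cite{RT}. They pointed to a possible link between negative energy and
causality, and stressed that their conclusions were tied to the frame. Other
complexes give other values \cite{sharif,gad}. Later, Sousa, Pereira and Silva
\cite{SPS} found the teleparallel energy density of a larger homogeneous family,
and Formiga and Costa \cite{FC} compared several tetrads in G\"odel's universe.
All these calculations concern explicit metrics of high symmetry.

Causality has been studied in greater generality. Harris \cite{harris} showed
that in a stationary spacetime it is decided by comparing the circulation of the
gravitomagnetic potential around loops with their length. This criterion is
related to Ma\~n\'e's critical value \cite{minguzzi,BP}, but it does not involve
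the matter. G\"urses, Karasu and Sar\i o\u glu \cite{GKS} introduced
inhomogeneous G\"odel-type metrics over Einstein backgrounds, and it is asserted
in Ref.~\cite{GGKS} that these always contain closed causal curves. The argument
given there takes causality to require zero circulation around every loop, which
is more than causality requires. It does not use the background curvature, and
it would apply equally to the model of Ref.~\cite{RT}, which has no such curves.

Our aim is to prove the link suggested in Ref.~\cite{DG} for an arbitrary
complete background, with no spatial symmetry and no equation of state. The main
result is Theorem~\ref{t2}: if the vorticity is bounded above and away from
zero, the absence of CTCs forces the matter energy density to be negative
somewhere, by an explicit amount. Theorem~\ref{t1} gives the sharp bound on the
total energy for uniform rotation. Theorem~\ref{t3} singles out the
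Rebou\c cas--Tiomno model among all periodic universes.

The main proof uses Stern's level-set method \cite{stern} in the form developed
by Hirsch, Kazaras and Khuri \cite{HKK}, with a trigonometric potential of the
kind used in band-width estimates \cite{HKKZ}. The closest geometric result known
to us is the bound of Munteanu and Wang \cite{MW} on the bottom of the spectrum
in terms of scalar curvature. Applied to uniform rotation, it gives only
$\inf T_{00}\le0$. To obtain a negative bound we bring the conserved stress
tensor of the vorticity into the level-set identity.

In Section~\ref{s2} we derive the energy complex and the consequences of
causality that we need. In Section~\ref{s3} we apply them to G\"odel-type
universes, and in Section~\ref{s4} we conclude. The longer proofs are in the
Appendices.

\section{Energy and causality of rigidly rotating spacetimes}\label{s2}

We set $G=c=1$ and, as in Ref.~\cite{DG}, include the cosmological constant in
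$T_{ik}$. Consider the smooth metric
\begin{equation}\label{metric}
ds^2=-(dt+A)^2+h
\end{equation}
on $\mathbb R\times N$. Here $(N,h)$ is a complete, connected, oriented
Riemannian 3-manifold and $A$ is a 1-form on $N$. The comoving observers have
velocity $u=\partial_t$ and vorticity
\begin{equation}
\omega=\tfrac12*dA,\qquad w=|\omega|,\qquad \dv\omega=0 .
\end{equation}
Norms, $*$, $\nabla$, $\Delta$ and the scalar curvature $R$ refer to $h$, and we
identify vectors with 1-forms. Integrals are taken with respect to the induced
volume or area unless another measure is shown. The Einstein equations give the
comoving energy density
\begin{equation}\label{T00}
8\pi T_{00}=\tfrac12R+3w^2 ,
\end{equation}
and a comoving energy flux proportional to $*d\omega$. We call (\ref{metric}) a
\emph{G\"odel-type universe} if this flux vanishes and $\omega$ has no zeros, i.e.,
\begin{equation}\label{gtype}
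d\omega=0,\qquad w>0 .
\end{equation}
The first condition is the Maxwell equation of Ref.~\cite{GKS}. It holds for any
source that carries no energy flux relative to $u$, such as a comoving fluid
with arbitrary anisotropic pressures. We call the universe \emph{causal} if it
has no CTCs.

By (\ref{gtype}), locally $\omega=d\varphi$ with $\Delta\varphi=0$. The level
surfaces of $\varphi$ foliate $N$, and we call the leaves \emph{vortex surfaces}.
Let $K$ be their Gauss curvature, $\II$ their second fundamental form,
$H=\tr\II$, and $a$ the tangential gradient of $\ln w$. Then
\begin{gather}
\nabla\ln w=a-H\,\omega/w,\qquad
|\nabla\omega|^2/w^2=|\II|^2+2|a|^2+H^2,\label{split}\\
\frac{\Delta w}{w}=\frac R2-K+\frac{|\nabla\omega|^2}{2w^2}.\label{stern}
\end{gather}
Equation (\ref{stern}) is Stern's identity \cite{stern}, which is rederived in
Appendix~\ref{aA}.

In an orthonormal coframe with $de^i=-\Gamma^i{}_k\wedge e^k$, the time component
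of Freud's superpotential is the 2-form
\begin{equation}\label{U}
U=\frac1{8\pi}\left(\Gamma^{12}\wedge e^3+\Gamma^{23}\wedge e^1
+\Gamma^{31}\wedge e^2\right).
\end{equation}
The coefficient of $e^{123}=e^1\wedge e^2\wedge e^3$ in $dU$ is $T_{00}$ plus the
energy density of the Einstein pseudotensor. This is the total energy density of
Ref.~\cite{DG}. More generally, for any function $f$ the form $d(fU)$ is the
conserved current associated with the vector field $fu$
\cite{bergmann,szabados}.

We call a coframe \emph{aligned} if $e^0=dt+A$ and $e^3=\omega/w$. The coframe of
Ref.~\cite{DG} is aligned. Two aligned coframes of the same orientation differ
locally by a rotation of $(e^1,e^2)$ through an angle $\vartheta$, which may
depend on all four coordinates. The sum of the last two terms in (\ref{U}) is
invariant under this rotation, so $8\pi wU$ changes by
$\pm d\vartheta\wedge\omega$. This form is closed. Hence \emph{the current
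$d(wU)$ is the same in all aligned frames}.

To calculate it, take $e^1,e^2$ independent of $t$. Since
$de^0=2w\,e^1\wedge e^2$, we have
\begin{equation}
\Gamma^{12}=\hat\Gamma^{12}+we^0,\qquad
\Gamma^{i3}=\II_{ij}e^j+a_ie^3\quad(i,j=1,2),
\end{equation}
where $\hat\Gamma$ is the connection of $h$. With (\ref{split}) this gives
\begin{equation}
8\pi wU=w\,e^0\wedge\omega+\hat\Gamma^{12}\wedge\omega+*dw .
\end{equation}
On a vortex surface $d\hat\Gamma^{12}=K\,e^1\wedge e^2$, so that
\begin{equation}\label{current}
d(wU)=w\,\epsilon\,e^{123}-\frac1{8\pi}\,e^0\wedge dw\wedge\omega,\qquad
8\pi\epsilon=K+2w^2+\frac{\Delta w}{w}.
\end{equation}
We call $\epsilon$ the \emph{total energy density}. For constant $w$ it is exactly
the density of Ref.~\cite{DG}. By (\ref{T00}) and (\ref{stern}), its
gravitational part is
\begin{equation}\label{eg}
\epsilon_g=\epsilon-T_{00}
=\frac1{8\pi}\left(\frac{|\nabla\omega|^2}{2w^2}-w^2\right).
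\end{equation}
The last term of the current (\ref{current}) is the gravitational energy flux. It
vanishes if and only if $w$ is constant on each vortex surface.

We now turn to causality. Suppose that a loop in $N$ of length $\ell$ has
$|\oint A|>\ell$. Lift it so that $dt+A=\ell^{-1}\oint A$ per unit arc length.
The lift is closed and timelike. Thus in a causal universe $|\oint A|\le\ell$ for
every loop \cite{harris}.

It follows that the function $f(x)=\inf\int(|\dot c|-A(\dot c))$, where the
infimum is over paths $c$ from a fixed point to $x$, is finite. It is locally
Lipschitz, and $|A+df|\le1$ almost everywhere. By mollifying $f$ we obtain, for
any compact subset of $N$ and any $\eta>0$, a smooth form $\hat A$ such that
\begin{equation}\label{Ahat}
d\hat A=2*\omega,\qquad |\hat A|\le1+\eta\quad\text{on that subset.}
\end{equation}
We use this in two ways. First, Stokes' theorem on a vortex surface $\Sigma$
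gives, as $\eta\to0$,
\begin{equation}\label{cheeger}
2\int_\Sigma w\,\psi\le\int_\Sigma|\nabla^\Sigma\psi|
\end{equation}
for every compactly supported Lipschitz function $\psi$ on $\Sigma$. Secondly,
since $d\omega=0$, the vector field $Y=*(\hat A\wedge\omega)/(1+\eta)$ satisfies
on the compact subset
\begin{equation}\label{Y}
\dv Y=\frac{2w^2}{1+\eta},\qquad |Y|\le w,\qquad Y\cdot\omega=0 .
\end{equation}

\section{Energy of G\"odel-type universes}\label{s3}

We begin with uniform rotation, $w\equiv\Omega$, for which
$8\pi\epsilon=K+2\Omega^2$ and the flux vanishes. The homogeneous models of
Ref.~\cite{RT} have $K=-m^2$ and $\nabla\omega=0$, so that
\begin{equation}\label{homog}
\epsilon=\frac{2\Omega^2-m^2}{8\pi},\qquad \epsilon_g=-\frac{\Omega^2}{8\pi}.
\end{equation}
This $\epsilon$ agrees with the teleparallel value of Ref.~\cite{SPS}. For
G\"odel's model, $m^2=2\Omega^2$, we recover the values of Ref.~\cite{DG}. For
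the causal model, $m^2=4\Omega^2$, we obtain $\epsilon=-\Omega^2/4\pi$ instead of
the value $-3\Omega^2/8\pi$ given there. The difference arises because the
coframe of Ref.~\cite{DG} has vorticity $m/\sqrt2$ for every $m$, and so
describes only the case $m^2=2\Omega^2$.

The corrected value turns out to be the causality threshold.

\begin{theorem}\label{t1}
If a G\"odel-type universe with $w\equiv\Omega$ is causal, then on every vortex
surface
\begin{equation}\label{b1}
\inf\epsilon\le-\frac{\Omega^2}{4\pi}.
\end{equation}
Conversely, let $N=\Sigma\times\mathbb R$ be a Riemannian product with $\Sigma$
simply connected and $\omega=\Omega\,dz$. If $\epsilon\le-\Omega^2/4\pi$
everywhere, then the universe is causal.
\end{theorem}

Both statements follow from standard comparison geometry. If (\ref{b1}) fails on
a vortex surface, then $K\ge-k^2$ on it for some $0<k<2\Omega$. The surface is
complete, so by Bishop's theorem its discs of radius $r$ have area $O(e^{kr})$.
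Let $d$ be the distance from a point and let $k<\mu<2\Omega$. Inserting
$\psi=(e^{-\mu d}-e^{-\mu r})_+$ in (\ref{cheeger}) and letting $r\to\infty$
gives $2\Omega\le\mu$, a contradiction.

For the converse, $K\le-4\Omega^2$. Hence $\Sigma$ has global polar coordinates
with metric $dr^2+J^2d\phi^2$ and $\partial_rJ>2\Omega J$. In the gauge
$A=2\Omega\left(\int_0^rJ\,dr\right)d\phi$ we have $|A|<1$, so $t$ is a time
function. This proves Theorem~\ref{t1}.

For non-uniform rotation the gradient term in (\ref{eg}) can reverse the sign of
the total energy. To see this, take on $\mathbb R^3$
\begin{equation}\label{example}
h=dr^2+w^2e^{2F}dx^2+\frac{dz^2}{w^2},\qquad
A=2\left(\int_{-\infty}^rw^2e^F\,dr\right)dx,\qquad F'=\frac kw ,
\end{equation}
where $w(r)$ and $k(r)$ are positive and periodic. Then $h$ is complete,
$\omega=dz$, and (\ref{current}) gives
\begin{equation}
8\pi w\epsilon=2w^3-k'-k^2/w .
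\end{equation}
Choose a smooth function $W\ge1$ of period one whose averages satisfy
$\overline{W^2}\le2$ and $\overline{W^3}>18$. A tall narrow bump will do. Then
$b=\overline{2W^3-36/W}$ is positive, and there is a periodic function $p$ with
$p'=2W^3-36/W-b$. Put $w=W(r/\ell)$ and $k=6+\ell\,p(r/\ell)$. As $\ell\to0$ we
have, uniformly in $r$,
\begin{equation}
8\pi w\epsilon=b+o(1),\qquad
|A|=\frac{\overline{W^2}}{3w\,\overline{W^{-1}}}+o(1)\le\frac{2\sqrt2}3+o(1),
\end{equation}
where we used $\overline{W^{-1}}\ge(\overline{W^2})^{-1/2}$. For small $\ell$,
therefore, $t$ is a time function. This universe is causal and has $\epsilon>0$
everywhere.

The part of the conclusion of Ref.~\cite{DG} that holds in general concerns the
matter energy density. It involves no pseudotensor.

\begin{theorem}\label{t2}
If a G\"odel-type universe with $0<w_-\le w\le w_+<\infty$ is causal, then
\begin{equation}\label{b2}
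\inf_N\frac{8\pi T_{00}}{w^2}\le-\frac{2w_-^2}{w_-^2+w_+^2}.
\end{equation}
In particular, every G\"odel-type universe with such bounds on $w$ and with
$T_{00}\ge0$ contains closed timelike curves.
\end{theorem}

The proof is given in Appendix~\ref{aB}. Its mechanism is as follows. By
(\ref{Y}), causality makes every surface that encloses a large volume have a
large area. If (\ref{b2}) failed, we could fill a thick shell with connected
closed surfaces whose average area is bounded by the Gauss--Bonnet theorem,
however large the enclosed volume.

For $w_-=w_+$ the right-hand side of (\ref{b2}) is $-1$, which is attained by the
Rebou\c cas--Tiomno model. If $N$ is simply connected, the proof shows that the
infimum may be taken outside any compact set. The negative energy then cannot be
confined to a bounded region.

The assumption of zero flux cannot be dropped. In the Einstein static universe,
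add a small multiple of a Hopf field to $\partial_t$ and normalize. The result is
a unit Killing field with constant $w>0$ and $T_{00}>0$ in a spacetime without
CTCs.

Finally, we call a universe \emph{periodic} if $h$ and $\omega$ descend to a
compact oriented manifold $N_0$ covered by $N$. The form $A$ need not descend. In
this case the constant $-1$ holds however much the vorticity varies.

\begin{theorem}\label{t3}
Every causal periodic G\"odel-type universe satisfies
\begin{equation}\label{b3}
\int_{N_0}w\left(8\pi T_{00}+w^2\right)\le0 .
\end{equation}
Equality holds if and only if its universal cover is the Rebou\c cas--Tiomno
model $m^2=4\Omega^2$.
\end{theorem}

The proof is given in Appendix~\ref{aC}. Periodic universes also show why the
frames in Section~\ref{s2} had to be aligned. The manifold $N_0$ is
parallelizable, and for a comoving triad lifted from $N_0$ the form
$8\pi U-e^0\wedge\omega$ descends to $N_0$. The integral of the Einstein complex
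over one cell is then $\int_{N_0}w^2/4\pi$. This is positive, even for the
Rebou\c cas--Tiomno model.

\section{Conclusion}\label{s4}

The relation between negative energy and causality, observed in Ref.~\cite{DG}
for two models in one frame, holds for G\"odel-type universes without spatial
symmetry. For uniform rotation it holds for the total energy density in every
aligned frame, with the sharp threshold $-\Omega^2/4\pi$. For non-uniform
rotation the total energy density may be positive, but the matter energy density
must be negative somewhere. As long as the vorticity stays between positive
bounds, no inhomogeneous distribution of comoving matter that obeys the weak
energy condition can remove the CTCs of G\"odel's universe.

We do not know whether the right-hand side of (\ref{b2}) can be replaced by $-1$
for non-periodic universes with $w_-<w_+$. Theorem~\ref{t2} also leaves open the
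case of vorticity that is unbounded or approaches zero.

\appendix

\section{The level-set inequality}\label{aA}

Let $D\subset N$ be a compact domain with smooth boundary, and let $v$ be a smooth
function on $D$ with $|\Delta v|\le C|\nabla v|$. Assume that $v$ is constant on
each boundary component and has no critical points there. Put
\begin{equation}
s=|\nabla v|,\qquad \nu=\nabla v/s,\qquad V=\nabla^2v/s,\qquad S_y=\{v=y\}.
\end{equation}
We claim that
\begin{equation}\label{level}
\int_D\frac s2\left(|V|^2-(\tr V)^2+R\right)
\le2\pi\int\chi(S_y)\,dy-\int_{\partial D}sH_\partial .
\end{equation}
Here $\chi$ is the Euler characteristic, $H_\partial$ is the mean curvature for
the outward normal, and the integrand is set to zero where $s=0$. This is a
version of the inequalities of Refs.~\cite{stern,HKK}, and we include the proof.

In this Appendix $\II$, $H$, $K$ refer to $S_y$. The tensor $V$ has tangential
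block $\II$, a mixed part $a$, and normal entry $n=V(\nu,\nu)$, so that
$\tr V=H+n$. For $\zeta>0$ put $s_\zeta=(s^2+\zeta)^{1/2}$ and
$X_\zeta=\nabla s_\zeta-(\Delta v)\nabla v/s_\zeta$. Bochner's formula gives
$\dv X_\zeta\ge0$ where $s=0$, and elsewhere
\begin{equation}
\dv X_\zeta=\frac{s^2}{s_\zeta}\left\{|V|^2-(\tr V)^2+\mathrm{Ric}(\nu,\nu)
-\frac{s^2}{s_\zeta^2}\left(|V\nu|^2-n\tr V\right)\right\}.
\end{equation}
We have $|V|^2-|V\nu|^2=|\II|^2+|a|^2$, $|\tr V|\le C$ and
$|n|\le C+\sqrt2\,|\II|$. Hence the expression in braces is at least
$c_1|V|^2-c_2$, with positive constants independent of $\zeta$. By the Gauss
equation $2\,\mathrm{Ric}(\nu,\nu)=R-2K+H^2-|\II|^2$, at points where $s>0$,
\begin{equation}\label{limit}
\lim_{\zeta\to0}\dv X_\zeta=\frac s2\left(|V|^2-(\tr V)^2+R-2K\right).
\end{equation}
For $v=\varphi$ this is (\ref{stern}).

The outward flux of $X_\zeta$ tends to $-\int_{\partial D}sH_\partial$. By Fatou's
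lemma this number bounds the integral of (\ref{limit}) from above, and $s|V|^2$
is integrable. Then $sK$ is integrable too. The coarea formula, Sard's theorem
and the Gauss--Bonnet theorem give $\int_DsK=2\pi\int\chi(S_y)\,dy$, which proves
(\ref{level}).

\section{Proof of Theorem~\ref{t2}}\label{aB}

\emph{Topology.} The assumptions pass to the universal cover, so let $N$ be simply
connected. Then $\omega=d\varphi$ globally. The vector field $\omega/w^2$ is
bounded, hence complete, and its flow increases $\varphi$ at unit rate. It
identifies $N$ with $\Sigma\times\mathbb R$, where $\Sigma=\{\varphi=0\}$ is
simply connected. The surface $\Sigma$ is not a sphere, because the exact form
$dA$ is positive on it. Thus $N$ is diffeomorphic to $\mathbb R^3$. The flow
preserves $*\omega$, so
\begin{equation}\label{infinite}
\int_Nw^2=\int_Nd\varphi\wedge*\omega=\infty .
\end{equation}

\emph{Constants.} Let $\kappa=2w_-^2/(w_-^2+w_+^2)$ and suppose, contrary to
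(\ref{b2}), that
\begin{equation}\label{contra}
8\pi T_{00}\ge(4\sigma-\kappa)\,w^2\quad\text{for some }0<\sigma\le1 .
\end{equation}
For a constant $0<\beta<2/w_+^2$ put
\begin{equation}
\theta=\beta w^2,\qquad\theta_-=\beta w_-^2,\qquad
\gamma=\frac{6+5\theta_-}{2+\theta_-}\in(3,4).
\end{equation}
As $\beta\to2/w_+^2$ we have $\gamma\to3+\kappa$. Fix $\beta$ so that
$\gamma\ge3+\kappa-\sigma$, and set
\begin{equation}
\alpha_0=\tfrac38(2-\beta w_+^2),\qquad
c_0=\min(\sigma/3,\alpha_0/2),\qquad \eta=\sigma/8 .
\end{equation}

\emph{The shell.} By (\ref{infinite}) there is a coordinate ball
$B\subset\mathbb R^3$ with
\begin{equation}\label{ball}
\sigma w_-\int_Bw^2>4\pi .
\end{equation}
By completeness there is a concentric ball $B'\supset B$ whose boundary is at
distance greater than $4\pi/(c_0w_-)$ from $B$. Let $D$ be the closed shell
between them. Take $Y$ as in (\ref{Y}) on the closure of $B'$.

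The shell is thick enough that, for any $0<\rho_0<\pi/2$, there is a smooth
function $\rho:D\to(0,\pi)$ with $|\nabla\rho|\le c_0w_-/2$ which equals $\rho_0$
on $\partial B$ and $\pi-\rho_0$ on $\partial B'$. The function $q=w_-\cot\rho$
satisfies
\begin{equation}\label{q}
2|\nabla q|\le c_0(w_-^2+q^2).
\end{equation}
We fix $\rho_0$ so small that on $\partial D$
\begin{equation}\label{barrier}
|q|\left(1-\tfrac12\beta w_+^2\right)\ge4w_++|H_\partial| .
\end{equation}

Since $\omega$ is closed and divergence-free, its stress tensor
$\omega\otimes\omega-\frac12w^2h$ is divergence-free. Define
\begin{equation}
P=q\left[h-\beta\left(\omega\otimes\omega-\tfrac12w^2h\right)\right].
\end{equation}
The eigenvalues of $P$ are $q(1-\theta/2)$ along $\omega$ and $q(1+\theta/2)$ on
the plane orthogonal to $\omega$. As $0<\theta<2$, we have
$|\dv P|\le2|\nabla q|$.

\emph{The level surfaces.} For $\zeta>0$ we solve
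\begin{equation}\label{pde}
\Delta v=\frac\gamma2\,Y\cdot\nabla v
+\frac{\tr P}2\,\frac{|\nabla v|^2}{\sqrt{|\nabla v|^2+\zeta^2}},\qquad
v|_{\partial B}=0,\qquad v|_{\partial B'}=1 .
\end{equation}
To do so, freeze the factor $\nabla v/\sqrt{|\nabla v|^2+\zeta^2}$ at a given
$C^1$ function. This gives a linear equation whose drift is bounded independently
of that function. The maximum principle and the $W^{2,p}$ estimates bound its
solution uniformly, so Schauder's fixed point theorem in $C^1(D)$ yields a
solution of (\ref{pde}) \cite{GT}. It is smooth by elliptic regularity. By Hopf's
lemma $\nabla v\ne0$ on $\partial D$, so (\ref{level}) applies.

Let $y\in(0,1)$ be a regular value. By the maximum principle every component of
$\{v<y\}$ meets $\partial B$, and every component of $\{v>y\}$ meets
$\partial B'$. Thus $\mathbb R^3\setminus S_y$ has two components. Every closed
surface separates $\mathbb R^3$, so $S_y$ is connected and $\chi(S_y)\le2$. Also,
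$S_y$ encloses $B$, and (\ref{Y}) gives
\begin{equation}\label{large}
\int_{S_y}w^2\ge w_-\int_{S_y}Y\cdot\nu\ge w_-\int_B\dv Y\ge w_-\int_Bw^2 .
\end{equation}

\emph{The integral inequality.} Consider the Lipschitz vector field
$X=\gamma sY+P\nabla v$. Its divergence vanishes almost everywhere on $\{s=0\}$,
and elsewhere
\begin{equation}
\dv X=s\left(\gamma\dv Y+\nu\cdot\dv P+L\cdot V\right),\qquad
L=P+\frac\gamma2(Y\otimes\nu+\nu\otimes Y).
\end{equation}
On $\partial B$ the outward normal of $D$ is $-\nu$ and $q>0$. On $\partial B'$ it
is $\nu$ and $q<0$. By (\ref{barrier}), the outward component of $X$ is therefore
at most $sH_\partial$ on both spheres. Adding $\int_D\dv X$ to (\ref{level}) we
get
\begin{equation}\label{I}
\int_DsI\le4\pi,\qquad
I=\frac R2+\gamma\dv Y+\nu\cdot\dv P
+\frac12\left(|V|^2-(\tr V)^2\right)+L\cdot V .
\end{equation}

\emph{The pointwise estimate.} With $E=V+L-\frac12(\tr L)h$, completing the square
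gives
\begin{equation}\label{square}
\frac12\left(|V|^2-(\tr V)^2\right)+L\cdot V
=\frac14(\tr L)^2-\frac12|L|^2+\frac12\left(|E|^2-(\tr E)^2\right).
\end{equation}
Equation (\ref{pde}) was chosen to make $\tr E$ small. Indeed,
\begin{equation}\label{trE}
\tr E=\frac{\tr P}2\left(\frac s{\sqrt{s^2+\zeta^2}}-1\right),\qquad
s(\tr E)^2\le\frac\zeta4(\tr P)^2 .
\end{equation}
Next, $\tr P=q(3+\theta/2)$ and $|P|^2=q^2(3+\theta+3\theta^2/4)$. Because $Y$ is
orthogonal to $\omega$, we also have $PY=q(1+\theta/2)Y$. Hence
\begin{equation}
\frac14(\tr L)^2-\frac12|L|^2
=\alpha q^2+\frac\gamma4(2-\theta)\,q\,Y\cdot\nu-\frac{\gamma^2}4|Y|^2,\qquad
\alpha=\frac{(2-\theta)(6+5\theta)}{16}\ge\alpha_0 .
\end{equation}
Put $q_0=2\gamma w/(6+5\theta)$, and note that $0<q_0\le w$. Using $|Y|\le w$, and
then $\theta\ge\theta_-$, we find
\begin{equation}\label{alg}
\frac14(\tr L)^2-\frac12|L|^2
\ge\alpha(|q|-q_0)^2-\gamma^2w^2\,\frac{2+\theta}{6+5\theta}
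\ge\alpha_0(|q|-q_0)^2-\gamma w^2 .
\end{equation}
By (\ref{Y}), $\gamma\dv Y\ge(2\gamma-\sigma)w^2$. By (\ref{T00}) and
(\ref{contra}), $R/2\ge(4\sigma-\kappa-3)w^2\ge(3\sigma-\gamma)w^2$. Together with
(\ref{square}) and (\ref{alg}) these give
\begin{equation}
I\ge2\sigma w^2+\alpha_0(|q|-q_0)^2-2|\nabla q|-\tfrac12(\tr E)^2 .
\end{equation}
Since $w_-^2+q^2\le3w^2+2(|q|-q_0)^2$, the bound (\ref{q}) and the choice of $c_0$
imply
\begin{equation}
I\ge\sigma w^2-\tfrac12(\tr E)^2 .
\end{equation}

We insert this in (\ref{I}) and use the coarea formula, (\ref{large}) and
(\ref{trE}):
\begin{equation}
\sigma w_-\int_Bw^2\le\sigma\int_Dsw^2\le4\pi+\frac\zeta8\int_D(\tr P)^2 .
\end{equation}
Neither $D$ nor $P$ depends on $\zeta$. Letting $\zeta\to0$ contradicts
(\ref{ball}), which proves the theorem.

\section{Proof of Theorem~\ref{t3}}\label{aC}

We uniformize the vortex surfaces, an idea used for magnetic flows on closed
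surfaces in Ref.~\cite{BP}. Let $N$ be the universal cover of $N_0$. Since $w$ is
bounded above and away from zero, the vortex surfaces of $N$ are the planes
$\varphi=\mathrm{const}$, as in Appendix~\ref{aB}. Applying (\ref{cheeger}) to
$\psi^2$ gives $w_-^2\int\psi^2\le\int|\nabla^\Sigma\psi|^2$. This is impossible on
a surface conformal to $\mathbb C$, where cut-off functions can have arbitrarily
small Dirichlet integral. Every vortex surface is therefore conformal to the disc
and carries a complete metric $\lambda^2h|_\Sigma$ of curvature $-1$.

Candel's theorem \cite{candel,AS} states that if all leaves of a compact surface
lamination are conformally covered by the disc, then this leafwise metric is
continuous on the lamination, together with its leafwise derivatives. Thus
$\lambda$ is a positive continuous function on $N_0$, and
$K=-\lambda^2+\Delta^\Sigma\ln\lambda$. The measure $w\,d\mathrm{vol}$ equals
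$d\varphi\,dS$, where $dS$ is the leafwise area. A partition of unity then shows
that $\int_{N_0}w\,\Delta^\Sigma\ln\lambda=0$. Multiplying (\ref{stern}) by $w$ and
integrating, we obtain from (\ref{split})
\begin{equation}\label{c1}
\int_{N_0}w\left(\frac R2+|a|^2+\lambda^2+\frac{|\II|^2+H^2}2\right)=0 .
\end{equation}

Let $p$ and $x$ lie on the same vortex surface of $N$. Denote by $d$ their
hyperbolic distance and by $e$ the $h$-unit vector at $x$ pointing away from $p$.
For $\mu>1$ the function $\psi(x)=w(x)e^{-\mu d}$ and its gradient are integrable
on the surface. Hence (\ref{cheeger}) holds for $\psi$ by truncation, and
\begin{equation}
2\int_\Sigma w^2e^{-\mu d}\,dS(x)\le\int_\Sigma w\,e^{-\mu d}\,|a-\mu\lambda e|\,dS(x).
\end{equation}
Integrate this over $p$ in a fundamental domain, with the measure
$\lambda(p)^2\,dS(p)\,d\varphi$. The integrands and the resulting measure on pairs
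$(p,x)$ are invariant under deck transformations. We may therefore restrict $x$
to the fundamental domain instead, and let $p$ range over the whole surface.

In hyperbolic polar coordinates about $x$, the integration over $p$ produces the
same constant on both sides, and it averages $e$ uniformly over the unit circle.
Writing $\langle\cdot\rangle$ for this average and letting $\mu\to1$, we get
\begin{equation}
2\int_{N_0}w^3\le\int_{N_0}w^2\,\langle|a-\lambda e|\rangle .
\end{equation}
Since $\langle|a-\lambda e|^2\rangle=|a|^2+\lambda^2$, this is equivalent to
\begin{equation}
\int_{N_0}w\left(4w^2+\left\langle(|a-\lambda e|-2w)^2\right\rangle\right)
\le\int_{N_0}w\left(|a|^2+\lambda^2\right).
\end{equation}
Combining it with (\ref{c1}) and (\ref{T00}) gives
\begin{equation}
\int_{N_0}w\left(8\pi T_{00}+w^2\right)\le
-\int_{N_0}w\left(\frac{|\II|^2+H^2}2
+\left\langle(|a-\lambda e|-2w)^2\right\rangle\right)\le0 .
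\end{equation}

If equality holds, then $\II=0$ and $|a-\lambda e|=2w$ for all $e$. Since
$\lambda>0$, this forces $a=0$ and $\lambda=2w$. By (\ref{split}), $\omega$ is
parallel, so $w$ is a constant $\Omega$ and $K=-4\Omega^2$. Thus $N$ is the product
of a line and a hyperbolic plane of curvature $-4\Omega^2$. The equation
$dA=2*\omega$ fixes $A$ up to a redefinition of $t$, and the universe is the
Rebou\c cas--Tiomno model. Conversely, that model has $8\pi T_{00}=-\Omega^2$ at
every point.

\end{document}
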